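\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\pr}{\mathrm{pr}_1}
\newcommand{\pd}[2]{\frac{\partial #1}{\partial #2}}

\begin{document}

\title[The second order problem on Lie algebroids]
{A short solution of the second order problem for singular
Lagrangian systems on Lie algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Iglesias, Marrero, Mart\'{\i}n de Diego and Sosa proved that the
Hamiltonian dynamics of an almost regular Lagrangian on a Lie algebroid
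is realized by a second order equation on a submanifold of the velocity
space. We give a simpler proof under the same hypotheses. Each fibre of
the Legendre transformation is the solution set of a linear system, and
this system is the vertical part of the Hamilton equations. Hence the
velocity of any Hamiltonian solution is a right inverse of the Legendre
transformation, and the theorem follows. The reduction theorem on which
the statement depends is proved by taking inverse images.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For a singular Lagrangian $L$, the equation $i_X\omega_L=dE_L$ presents
two difficulties. First, it can usually be solved only on a submanifold,
which is found by the constraint algorithm of Dirac \cite{Di} in the
geometric form of Gotay, Nester and Hinds \cite{GNH}. Second, its
solutions need not be second order differential equations (SODEs), so
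their integral curves need not obey the Euler--Lagrange equations. On
tangent bundles, Gotay and Nester proved the equivalence of the
Lagrangian and Hamiltonian algorithms \cite{GN1} and solved this
\emph{second order problem} \cite{GN2}. Their construction is used in
Hamilton--Jacobi theory \cite{LMMV} and has a counterpart for precontact
systems \cite{LL}.

Mechanics on Lie algebroids \cite{We,Mar,LMM} treats systems on tangent
bundles and their reductions by symmetries together. Iglesias, Marrero,
Mart\'{\i}n de Diego and Sosa \cite{IMMS} extended the Gotay--Nester
theory to this setting. We take as their main theorem the solution of
the second order problem, which they state in three parts
\cite[Theorems 4.4--4.6]{IMMS} and base on a reduction theorem
\cite[Theorem 3.3]{IMMS}. It says that a projectable solution $X$
satisfies the second order condition precisely on a submanifold $S^X$,
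that $S^X$ is a copy of the final Hamiltonian constraint manifold, and
that $S^X$ carries a unique second order solution.

The central task is to find a point of $S^X$ in each Legendre fibre over
the final constraint manifold. In \cite{IMMS} the defect $SX-\Delta$ is
shown to define a vector field tangent to these fibres. This field is
integrated, the point is obtained as the limit of an integral curve at
infinite time, and the resulting map is pushed down to the Hamiltonian
side.

We use no auxiliary vector field, flow or limit. Let $\ell:E\to M$ be
the Legendre transformation onto its image and let $H$ be the
Hamiltonian on $M$. A count of dimensions gives
\begin{equation}\label{intro}
\ell^{-1}(p)=\{v\in E_x \mid \langle\eta,v\rangle=\eta(H)
\text{ for all }\eta\in T_pM_x\},\qquad p\in M_x.
\end{equation}
The Hamilton equation, evaluated on vertical vectors, says that the
velocity $\sigma(p)$ of a Hamiltonian solution belongs to the right-hand
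side. Thus $\ell\circ\sigma=\mathrm{id}$, and all three parts of the
theorem are obtained by transporting the Hamiltonian data with $\sigma$.

The ingredients of \eqref{intro} are classical. The inclusion
$\subseteq$ is Dirac's formula
$\dot q=\partial H/\partial p+u^\mu\,\partial\phi_\mu/\partial p$. It
underlies the local equivalence theory of Batlle, Gomis, Pons and
Rom\'an-Roy \cite{BGPR}, and Gr\`acia gives it an intrinsic form in
\cite[Proposition 4]{Gr}. The fact that a gradient map of constant rank
has locally affine level sets goes back to Chern and Lashof \cite{CL}
and to Hartman and Nirenberg \cite{HN}. The map $\sigma$ and the
transport of the solution along it already occur in \cite{GN2,IMMS}. Our
contribution is to use the global equality \eqref{intro} in place of the
dynamical argument, and to shorten the reduction step. Apart from the
basic formalism of Section \ref{sec:alg}, everything needed is proved
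below.

Section \ref{sec:alg} fixes the notation, and Section \ref{sec:red}
proves the reduction theorem. The main theorem is proved in Section
\ref{sec:sing}, where its three parts have the same numbers as in
\cite{IMMS}. Section \ref{sec:vak}, which is independent of Section
\ref{sec:sing}, treats for completeness the two remaining theorems of
\cite{IMMS}, on vakonomic systems.

\section{Lie algebroids}\label{sec:alg}

This section contains only standard material, for which see
\cite{Mac,Mar,LMM}. Maps are smooth and submanifolds are embedded. The
derivative of a function $F$ along a tangent vector $u$ is written
$u(F)$.

Let $\tau:E\to Q$ be a Lie algebroid of rank $n$ with anchor $\rho$. We
write $d$ for the differential of any Lie algebroid, so that
$dF(e)=\rho(e)(F)$ on functions. A vector bundle map $\Pi:E\to E'$ over
$\pi:Q\to Q'$ is a \emph{morphism} of Lie algebroids if $\Pi^*$ commutes
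with $d$. On functions this reads
\begin{equation}\label{anchor}
\rho'\circ\Pi=T\pi\circ\rho .
\end{equation}
Morphisms restrict to morphisms between Lie subalgebroids, and a
morphism which is a vector bundle isomorphism is a Lie algebroid
isomorphism.

For a submanifold $N\subseteq Q$, the set $\rho^{-1}(TN)$ is the kernel
of the bundle map $E|_N\to TQ|_N/TN$. If it has constant rank, it is
therefore a vector subbundle. It is then a Lie subalgebroid over $N$,
because vector fields tangent to $N$ are closed under the bracket.

\subsection{Prolongations}

The \emph{prolongation} of $E$ over a fibration (a surjective
submersion) $\pi:P\to Q$ is the Lie algebroid
\[
\T^EP=\{(b,u)\in E\times TP\mid \rho(b)=T\pi(u)\}\longrightarrow P,
\]
with anchor $(b,u)\mapsto u$. The projection $\pr(b,u)=b$ maps each
fibre $\T^E_pP$ onto $E_{\pi(p)}$. Its kernel consists of the pairs
$(0,u)$ with $u$ vertical. For any submanifold $N\subseteq P$, fibred
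over $Q$ or not, we put
\[
\T^EN=\{(b,u)\in\T^EP\mid u\in TN\}.
\]

A map $f:P\to P'$ of fibrations over $Q$ induces the Lie algebroid
morphism
\[
\T f:\T^EP\to\T^EP',\qquad \T f(b,u)=(b,Tf(u)).
\]
This formula shows that $\pr\circ\T f=\pr$, that
$\ker\T f=\{0\}\times\ker Tf$, and that $\T f$ is fibrewise onto when
$f$ is a submersion. The same formula defines $\T f:\T^EN\to\T^EN'$ for
a map $f:N\to N'$ over $Q$ between submanifolds, and it respects
composition.

\subsection{Lagrangian and Hamiltonian formalisms}

On $\T^EE^*$ one has the Liouville section
$\lambda_E(p)(z)=\langle p,\pr z\rangle$ and the canonical symplectic
section $\Omega_E=-d\lambda_E$. A local basis of $E$, with structure
functions $\rho^i_A$ and $\C^C_{AB}$, gives coordinates $(x^i,y^A)$ on
$E$ and $(x^i,p_A)$ on $E^*$. In these coordinates
\begin{equation}\label{OmegaE}
\Omega_E\big((b,u),(b',u')\big)
=b^A\,u'(p_A)-b'^A\,u(p_A)+\C^C_{AB}\,p_C\,b^Ab'^B .
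\end{equation}
We identify vertical vectors at a point of $E^*_x$ with elements
$\eta\in E^*_x$. Taking $b'=0$ in \eqref{OmegaE} gives
\begin{equation}\label{vertical}
\Omega_E\big(z,(0,\eta)\big)=\langle\eta,\pr z\rangle .
\end{equation}

The \emph{Legendre transformation} $\ell:E\to E^*$ of a Lagrangian
$L:E\to\R$ is its fibre derivative, locally
$p_A=\partial L/\partial y^A$. The Cartan $1$-section on $\T^EE$ is
$\theta_L=(\T\ell)^*\lambda_E$. The Cartan $2$-section and the energy
are
\begin{equation}\label{cartan}
\omega_L=-d\theta_L=(\T\ell)^*\Omega_E,\qquad
E_L(e)=\langle\ell(e),e\rangle-L(e).
\end{equation}
An element $z\in\T^E_eE$ is \emph{of second order} if $\pr z=e$. This is
the usual condition $Sz=\Delta(e)$, since $Sz$ and $\Delta(e)$ are the
vertical lifts of $\pr z$ and of $e$.

A curve $c$ in $E$ solves the \emph{Euler--Lagrange equations} if, at
all times,
\begin{equation}\label{EL}
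(c,\dot c)\in\T^EE\qquad\text{and}\qquad
i_{(c,\dot c)}\omega_L=dE_L(c).
\end{equation}
By \eqref{OmegaE} and \eqref{cartan}, the local form of these conditions
is
\[
\dot x^i=\rho^i_Ay^A,\qquad
\frac{d}{dt}\Big(\pd{L}{y^A}\Big)+\C^C_{AB}\,y^B\pd{L}{y^C}
-\rho^i_A\pd{L}{x^i}=0 .
\]

\section{Constraint algorithm and reduction}\label{sec:red}

\subsection{The constraint algorithm}

A \emph{presymplectic system} $(E,\Omega,\alpha)$ consists of a Lie
algebroid $\tau:E\to Q$, a closed $2$-section $\Omega$ and a closed
$1$-section $\alpha$. As in the theory of implicit differential
equations (see \cite{MMT} and \cite[Remark 3.1]{IMMS}), we encode the
equation $i_X\Omega=\alpha$ by the set
\[
D=\{e\in E\mid i_e\Omega=\alpha(\tau(e))\}.
\]
The \emph{constraint algorithm} is the recursion
\begin{equation}\label{algorithm}
Q_0=Q,\qquad E_k=\rho^{-1}(TQ_k),\qquad Q_{k+1}=\tau(D\cap E_k).
\end{equation}
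In \cite{IMMS}, $Q_{k+1}$ is the set of $x\in Q_k$ at which $\alpha(x)$
vanishes on the $\Omega$-orthogonal of $(E_k)_x$. The two definitions
agree, because that orthogonal is the annihilator of the subspace
$\{i_e\Omega\mid e\in(E_k)_x\}$ of $E_x^*$.

We call the algorithm \emph{well defined up to level $k$} if, for every
$j\le k$, $Q_j$ is a submanifold and $E_j$ has constant rank. This is a
standing assumption in \cite{IMMS}. The algorithm \emph{stops at level
$k$} if $Q_{k+1}=Q_k$. A \emph{solution on $Q_k$} is a section $X$ of
$E_k$ with values in $D$. Thus $i_{X(x)}\Omega=\alpha(x)$ is required on
the whole of $E_x$, and not just on $(E_k)_x$.

\subsection{Reduction}

Let $(E',\Omega',\alpha')$ be another presymplectic system, whose
associated objects carry primes. A Lie algebroid morphism $\Pi:E\to E'$
over $\pi:Q\to Q'$ is a \emph{dynamical epimorphism} if $\pi$ is a
fibration, $\Pi$ is fibrewise onto, $\Pi^*\Omega'=\Omega$ and
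$\Pi^*\alpha'=\alpha$.

\begin{theorem}\label{th:red}
If $\Pi$ is a dynamical epimorphism, then $D=\Pi^{-1}(D')$. One of the
two algorithms is well defined up to level $k$ if and only if the other
is. In that case
\begin{equation}\label{preimages}
Q_k=\pi^{-1}(Q'_k),\qquad E_k=\Pi^{-1}(E'_k),\qquad
Q_{k+1}=\pi^{-1}(Q'_{k+1}),
\end{equation}
and $\Pi$ restricts to a dynamical epimorphism $E_k\to E'_k$ for the
restricted forms.
\end{theorem}

\begin{proof}
For $e\in E_x$ we have
$i_e\Omega-\alpha(x)=\big(i_{\Pi(e)}\Omega'-\alpha'(\pi(x))\big)
\circ\Pi|_{E_x}$. Since $\Pi|_{E_x}$ is onto, $D=\Pi^{-1}(D')$.

Suppose that $Q_k=\pi^{-1}(Q'_k)$, which holds for $k=0$. Locally $\pi$
is a projection $U\times V\to U$, and $Q_k$ is $(Q'_k\cap U)\times V$.
So $Q_k$ is a submanifold if and only if $Q'_k$ is one; to pass from
$Q_k$ to $Q'_k$, cut with a slice $U\times\{v\}$, which is transverse to
$Q_k$. In that case $TQ_k=(T\pi)^{-1}(TQ'_k)$, and \eqref{anchor} gives
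$E_k=\Pi^{-1}(E'_k)$. In particular, $E_k$ has constant rank if and only
if $E'_k$ does. Using again that $\Pi$ is fibrewise onto,
\[
Q_{k+1}=\tau\big(\Pi^{-1}(D'\cap E'_k)\big)
=\pi^{-1}\big(\tau'(D'\cap E'_k)\big)=\pi^{-1}(Q'_{k+1}).
\]
This completes the induction. The restrictions of $\pi$ and $\Pi$ to
full inverse images remain a fibration and a fibrewise surjection,
respectively, which gives the last assertion.
\end{proof}

This contains \cite[Lemma 3.2 and Theorem 3.3]{IMMS}: the equalities
\eqref{preimages} show that $Q_k$ and $E_k$ map onto $Q'_k$ and $E'_k$,
that $Q_k$ is a union of fibres of $\pi$, and that $E_k$ contains
$\ker\Pi$ over $Q_k$. They also show that both algorithms stop at the
same level.

If a section $X$ of $E_k$ \emph{projects} on a section $X'$ of $E'_k$,
that is, $\Pi\circ X=X'\circ\pi$, then $X$ is a solution if and only if
$X'$ is, since $D=\Pi^{-1}(D')$. Every $X'$ has such a lift $X$,
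obtained by splitting the vector bundle epimorphism $E_k\to\pi^*E'_k$.

\section{Singular Lagrangian systems}\label{sec:sing}

\begin{definition}
A Lagrangian $L:E\to\R$ is \emph{almost regular} if $M=\ell(E)$ is a
submanifold of $E^*$ and $\ell:E\to M$ is a submersion whose fibres are
connected.
\end{definition}

Let $L$ be almost regular. Since $\ell$ commutes with the projections
onto $Q$, the map $M\to Q$ is a fibration. Its fibres $M_x$ are
submanifolds of the vector spaces $E^*_x$, and each map
$\ell:E_x\to M_x$ is a surjective submersion. We regard $T_pM_x$ as a
subspace of $E_x^*$.

\begin{proposition}\label{prop:fibres}
There is a function $H$ on $M$ with $H\circ\ell=E_L$. For every
$p\in M_x$,
\begin{equation}\label{fibres}
\ell^{-1}(p)=\{v\in E_x\mid\langle\eta,v\rangle=\eta(H)
\text{ for all }\eta\in T_pM_x\}.
\end{equation}
\end{proposition}

\begin{proof}
Differentiate $E_L(e)=\langle\ell(e),e\rangle-L(e)$ at $e\in E_x$ in a
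direction $w\in E_x$. The terms $\langle\ell(e),w\rangle$ and $w(L)$
cancel, leaving
\begin{equation}\label{dE}
w(E_L)=\langle T_e\ell(w),e\rangle .
\end{equation}
So $E_L$ is constant on the connected fibres of the submersion $\ell$,
and it descends to a smooth function $H$.

Call $F$ the right-hand side of \eqref{fibres}. If $\ell(e)=p$, then
every $\eta\in T_pM_x$ is of the form $T_e\ell(w)$, and \eqref{dE} says
that $e\in F$. Thus $F$ contains $\ell^{-1}(p)$, and it is an affine
subspace of dimension $n-\dim M_x$. Being a fibre of the submersion
$E_x\to M_x$, the set $\ell^{-1}(p)$ is a nonempty closed submanifold of
that same dimension. It is therefore open and closed in $F$, and so it
equals $F$.
\end{proof}

Let $\Omega_M$ be the restriction of $\Omega_E$ to $\T^EM$.

\begin{proposition}\label{prop:epi}
The map $\T\ell$ is a dynamical epimorphism from
$(\T^EE,\omega_L,dE_L)$ to $(\T^EM,\Omega_M,dH)$.
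\end{proposition}

\begin{proof}
It is a fibrewise surjective morphism because $\ell:E\to M$ is a
fibration. It pulls $\Omega_M$ back to $\omega_L$ by \eqref{cartan}, and
$dH$ back to $d(H\circ\ell)=dE_L$.
\end{proof}

Assume, as in \cite{IMMS}, that the Lagrangian algorithm is well defined
and stops at a submanifold $P\subseteq E$. By Theorem \ref{th:red}, the
Hamiltonian algorithm stops at a submanifold $N\subseteq M$ with
\[
P=\ell^{-1}(N).
\]
The final Lie algebroids are $\T^EP$ and $\T^EN$. (In \cite{IMMS} the
manifolds $M$, $P$ and $N$ are called $M_1$, $E_k$ and $M_{k+1}$.)

Let $X\in\Gamma(\T^EP)$ be a solution which projects on a section
$Y\in\Gamma(\T^EN)$. Then $Y$ is a solution too, that is,
\begin{equation}\label{hamilton}
\Omega_M(Y(p),z)=dH(z)\qquad\text{for all }p\in N,\ z\in\T^E_pM .
\end{equation}
The following three statements make up the main theorem.

\begin{theorem}\label{th:A}
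(i) The set $S^X=\{e\in P\mid \pr X(e)=e\}$, on which $X$ is of second
order, is a submanifold of $P$.

(ii) $A^X=\T^ES^X$ is a Lie subalgebroid of $\T^EP$ over $S^X$, and
$(\T\ell,\ell)$ restricts to a Lie algebroid isomorphism from
$A^X\to S^X$ onto $\T^EN\to N$.
\end{theorem}

\begin{theorem}\label{th:B}
Exactly one section $\xi^X$ of $A^X$ satisfies
\[
i_{\xi^X(e)}\omega_L=dE_L(e)\quad\text{and}\quad\pr\xi^X(e)=e,
\qquad\text{for all }e\in S^X .
\]
\end{theorem}

\begin{theorem}\label{th:C}
The anchor of $\xi^X$ is a vector field on $S^X$ whose integral curves
solve the Euler--Lagrange equations for $L$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:A}]
Put $\sigma=\pr\circ Y:N\to E$. Let $p\in N$ lie over $x\in Q$ and let
$\eta\in T_pM_x$. Then $(0,\eta)\in\T^E_pM$, and \eqref{vertical} and
\eqref{hamilton} give
\[
\langle\eta,\sigma(p)\rangle=\Omega_M\big(Y(p),(0,\eta)\big)=\eta(H).
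\]
By Proposition \ref{prop:fibres}, $\ell(\sigma(p))=p$. Thus $\sigma$ is
a smooth section of $\ell:P\to N$, and hence an embedding. Since
$\T\ell$ preserves $\pr$, we have $\pr X(e)=\sigma(\ell(e))$. Therefore
\[
S^X=\{e\in P\mid\sigma(\ell(e))=e\}=\sigma(N),
\]
which proves (i).

The maps $\sigma:N\to S^X$ and $\ell:S^X\to N$ are mutually inverse
diffeomorphisms over $Q$. So $\T\sigma$ and $\T\ell$ are mutually
inverse, smooth, fibrewise linear maps between $\T^EN$ and $A^X$. Hence
$A^X$ has constant rank and is a Lie subalgebroid, on which the morphism
$\T\ell$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}]
Define $\xi^X(\sigma(p))=\T\sigma(Y(p))$. The first component of this
element is $\pr Y(p)=\sigma(p)$, so it is of second order. Its image
under $\T\ell$ is $Y(p)$, so it solves the dynamical equation, by the
equality $D=\Pi^{-1}(D')$ of Theorem \ref{th:red}.

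Let $\xi'$ be another such section, and let $e=\sigma(p)$. Then
$\T\ell(\xi'(e))$ and $Y(p)$ both solve the Hamilton equation at $p$,
and both have first component $e$. Their difference is thus a vertical
element $(0,\eta)$ of $\ker\Omega_M$. By \eqref{vertical}, $\eta$
vanishes on $\pr(\T^E_pM)=E_x$, so $\eta=0$. As $\T\ell$ is injective on
$A^X$, we get $\xi'(e)=\xi^X(e)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:C}]
Along an integral curve $c$, the first component of $\xi^X(c(t))$ is
$c(t)$ and the second is $\dot c(t)$. So $(c,\dot c)=\xi^X\circ c$, and
Theorem \ref{th:B} gives \eqref{EL}.
\end{proof}

\begin{remark}
The same computation applies to a single trajectory, with no assumption
on the constraint algorithm. Let $p(t)$ be a curve in $M$, and suppose
that $z(t)=(b(t),\dot p(t))\in\T^EM$ satisfies $i_z\Omega_M=dH$. Then
\eqref{vertical} and \eqref{fibres} give $\ell\circ b=p$. Hence
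$(b,\dot b)\in\T^EE$ and $\T\ell(b,\dot b)=z$, so $b$ satisfies
\eqref{EL}. For $E=TQ$ this is the passage from Hamiltonian to
Lagrangian trajectories of \cite{BGPR}.
\end{remark}

\begin{remark}
The open and closed argument in Proposition \ref{prop:fibres} uses that
$L$ is defined on the whole of $E$, and some global step of this kind is
unavoidable. Take $L=0$ on the open set $\{y>0\}$ of $T\R$. Its Legendre
transformation is a submersion with connected fibres onto the zero
section, and $X=0$ is a projectable solution, but $S^X$ is empty.
\end{remark}

\begin{example}
The affine spaces \eqref{fibres} need not be parallel. On $E=T\R^3$,
with coordinates $(x_i,y_i)$, take $L=y_1y_3+\frac12y_2y_3^2$. Then
\[
\ell(x,y)=\big(x;\ y_3,\ \tfrac12y_3^2,\ y_1+y_2y_3\big),\qquad
M=\{p_2=\tfrac12p_1^2\},\qquad H=p_1p_3 .
\]
The space $T_pM_x$ is spanned by $(1,p_1,0)$ and $(0,0,1)$, so
\eqref{fibres} is the line $v_1+p_1v_2=p_3$, $v_3=p_1$. Here $N=M$, and
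the Hamiltonian solutions are
\[
Y=(p_3-p_1g)\pd{}{x_1}+g\pd{}{x_2}+p_1\pd{}{x_3},\qquad
g\in C^\infty(M).
\]
The velocity $\sigma(x,p)=(x;\,p_3-p_1g,\,g,\,p_1)$ lies on that line,
and $S^X$ is the hypersurface $y_2=g\circ\ell$ for every lift $X$ of
$Y$.
\end{example}

\section{Regular vakonomic systems}\label{sec:vak}

The results of this section are Proposition 5.3, Theorems 5.6 and 5.8
and Corollary 5.9 of \cite{IMMS}; see \cite{CLMM} for $E=TQ$. The
argument is a standard one. It is shorter than that of \cite{IMMS}
mainly because the comparison with $E^*$ is made at the start.

Let $L$ be any Lagrangian and let $K\subseteq E$ be a submanifold such
that $K\to Q$ is a fibration. Locally $K$ is a graph
$y^\alpha=\Psi^\alpha(x^i,y^a)$, and we write $\tilde L=L|_K$. Let
$\pi_1$ be the projection of $W_0=E^*\times_QK$ onto $E^*$. The
\emph{vakonomic equation} on $\T^EW_0$ is
\begin{equation}\label{vak}
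i_\xi\Omega_0=dH_0,\qquad\text{where}\quad
\Omega_0=(\T\pi_1)^*\Omega_E,\quad
H_0(p,e)=\langle p,e\rangle-\tilde L(e).
\end{equation}
As $\T\pi_1$ is fibrewise onto and $\Omega_E$ is nondegenerate,
$\ker\Omega_0=\ker\T\pi_1$. The first constraint set $W_1$ is therefore
given by $\partial H_0/\partial y^a=0$, that is,
\begin{equation}\label{W1}
p_a=\pd{\tilde L}{y^a}-p_\alpha\pd{\Psi^\alpha}{y^a}.
\end{equation}
So $W_1$ is a submanifold with coordinates $(x^i,p_\alpha,y^a)$. It is
fibred over $Q$ and has the same dimension as $E^*$. Let $f$ and $H_1$
be the restrictions of $\pi_1$ and $H_0$ to $W_1$, let $\Omega_1$ be the
restriction of $\Omega_0$ to $\T^EW_1$, and put
\[
\mathcal R_{ab}=\frac{\partial^2\tilde L}{\partial y^a\partial y^b}
-p_\alpha\frac{\partial^2\Psi^\alpha}{\partial y^a\partial y^b}.
\]

On a Lie algebroid with a symplectic section $\Omega$, define
Hamiltonian sections by $i_{\xi_F}\Omega=dF$, and set
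$\{F,G\}=\Omega(\xi_F,\xi_G)=dF(\xi_G)$. For $\Omega_E$ this is the
linear Poisson bracket of $E^*$. For $\Omega_1$, when it is symplectic,
this is the \emph{vakonomic bracket}.

\begin{theorem}
The section $\Omega_1$ is symplectic if and only if
$\det(\mathcal R_{ab})\neq0$ on $W_1$. In that case:
\begin{enumerate}
\item[(i)] $\xi_{H_1}$ is the only section of $\T^EW_1$ which solves
\eqref{vak};
\item[(ii)] the vakonomic bracket is a Poisson bracket, and
$\dot F=\{F,H_1\}$ along the integral curves of $\xi_{H_1}$;
\item[(iii)] $\T f$ is a local isomorphism of symplectic Lie algebroids,
and $f:W_1\to E^*$ is a local Poisson isomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\Omega_1=(\T f)^*\Omega_E$, where $\T f$ acts between bundles
of the same rank and has kernel $\{0\}\times\ker Tf$. So $\Omega_1$ is
closed, and it is nondegenerate exactly when $f$ is a local
diffeomorphism. By \eqref{W1}, the Jacobian determinant of $f$ is
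$\det(\mathcal R_{ab})$. Assume from now on that it does not vanish.

Then $\T^EW_0=\T^EW_1\oplus\ker\Omega_0$ along $W_1$. Both sides of
\eqref{vak} vanish on the second summand. For a section of $\T^EW_1$,
equation \eqref{vak} is therefore equivalent to $i_\xi\Omega_1=dH_1$,
which proves (i).

Since $d\Omega_1=0$, the Lie derivative $\mathcal L_{\xi_F}\Omega_1$
vanishes, and so
$i_{[\xi_F,\xi_G]}\Omega_1=\mathcal L_{\xi_F}dG=d\{G,F\}$. Thus
$[\xi_F,\xi_G]=\xi_{\{G,F\}}$. Letting the anchors of both sides act on
a third function gives the Jacobi identity. Skew-symmetry, the Leibniz
rule and $\dot F=dF(\xi_{H_1})=\{F,H_1\}$ follow from the definition.
This proves (ii).

Finally, $\T f$ is locally a Lie algebroid isomorphism which matches the
two symplectic sections. It therefore matches the brackets that they
define, which proves (iii).
\end{proof}

\section{Conclusions}

The solution of the second order problem in \cite{IMMS} rests on three
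elementary facts:
\begin{itemize}
\item The constraint algorithm commutes with inverse images under a
dynamical epimorphism.
\item The Legendre fibres of an almost regular Lagrangian are the affine
spaces \eqref{fibres}.
\item The equations of these affine spaces are the vertical part of the
Hamilton equations.
\end{itemize}
The last two are statements about a single vector space $E_x$ and do not
involve the Lie bracket. For $E=TQ$, the argument proves the theorem of
Gotay and Nester \cite{GN2} for almost regular Lagrangians.

\end{document}
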